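\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}{\partial}

\title{Stationary gravitational modes on Kerr-anti-de Sitter spacetimes:\\ sharp thresholds, density and counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be the angular velocity of a Kerr-adS black hole, normalised so that the Hawking-Reall threshold is $\Omega=1$. For every $|m|\geq2$, we prove that each continuous path of parameters from $\Omega\leq1$ to $\Omega\geq1+1/|m|$ contains a black hole on which the Teukolsky equations with conformal boundary conditions have a stationary mode of azimuthal number $m$. For $|m|=1$ the threshold is $\Omega=3$. These thresholds are optimal for every $m$. We also obtain a sharp Weyl-type lower bound, of order $m^2$, for the number of stationary modes on an arbitrary path. It implies that the black holes carrying such modes are dense in $\{\Omega>1\}$. The proofs rest on an exact transformation of the stationary radial Teukolsky equation into a real Sturm-Liouville equation.
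\end{abstract}

\section{Introduction}
The \emph{Kerr-anti-de Sitter} (Kerr-adS) metrics, with cosmological constant $-3k^2$, are
\begin{align*}
g_{\mathrm{KadS}}=-\frac{\Delta}{\Xi^2\Sigma}\big(\dd t-a\sin^2\vartheta\,\dd\varphi\big)^2+\frac{\Sigma}{\Delta}\dd r^2+\frac{\Sigma}{\Delta_\vartheta}\dd\vartheta^2+\frac{\Delta_\vartheta\sin^2\vartheta}{\Xi^2\Sigma}\big(a\,\dd t-(r^2+a^2)\dd\varphi\big)^2,
\end{align*}
where $\Sigma=r^2+a^2\cos^2\vartheta$, $\Delta=(r^2+a^2)(1+k^2r^2)-2Mr$, $\Delta_\vartheta=1-a^2k^2\cos^2\vartheta$ and $\Xi=1-a^2k^2$. The parameters are \emph{admissible} if $M,k>0$, $0\leq ak<1$, and $\Delta$ has two distinct non-negative roots. We call the larger root $r_+$. Up to homothety, a black hole is determined by $(ka,kr_+)$, and $\PP$ denotes the set of admissible values of this pair. We set
\begin{align*}
\omega_+:=\frac{a}{r_+^2+a^2},\qquad \Omega:=\frac{a(1+k^2r_+^2)}{k(r_+^2+a^2)}=1+\frac{(a-kr_+^2)(1-ak)}{k(r_+^2+a^2)}.
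\end{align*}
Thus $k\Omega$ is the angular velocity of the horizon seen from a non-rotating frame at infinity. The \emph{Hawking-Reall bound} $a\leq kr_+^2$ of~\cite{HR99} reads $\Omega\leq1$.

Gravitational perturbations are described by the solutions $\alpha^{[\pm2]}$ of the Teukolsky equations. We follow the conventions of~\cite{Gra25} and put $\alt^{[\pm2]}:=\Delta^{\pm1}(r^2+a^2)^{1/2}\alpha^{[\pm2]}$. Let $S_{m\ell}$, for $\ell\geq\ell_m:=\max(2,|m|)$, be the spheroidal harmonics recalled in Section~\ref{sec:sep}. A \emph{stationary mode $(m,\ell)$} is a non-trivial solution of the form
\begin{align*}
\alt^{[\pm2]}=e^{\mp im\omega_+t}R^{[\pm2]}(r)S_{m\ell}(\vartheta)e^{\pm im\varphi}
\end{align*}
with the following properties. It is regular at the horizon, that is, $\Delta^{\pm1}R^{[\pm2]}$ are smooth at $r=r_+$. It is smooth up to $r=+\infty$, where it satisfies the conformal boundary conditions
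\begin{align*}
\alt^{[+2]}-\overline{\alt^{[-2]}}=0,\qquad \pr_{r^\star}\Big(\alt^{[+2]}+\overline{\alt^{[-2]}}\Big)=0,\qquad\text{with}\quad\pr_{r^\star}:=\frac{\Delta}{r^2+a^2}\pr_r.
\end{align*}
There is no such mode with $m=0$, by part (2a) of the main theorem of~\cite{GH23}.

Graf~\cite{Gra25} proved that a path crossing the Hawking-Reall threshold carries a stationary mode for each $|m|\geq m_0$, where $m_0$ is non-explicit and depends on the path. He also showed that the parameters so obtained approach the threshold as $|m|\to+\infty$. Our main result covers all azimuthal numbers, with optimal constants.

\begin{theorem}\label{thm:main}
Let $m\in\mathbb{Z}\setminus\{0\}$ and $\Omega_m:=(\ell_m+1)/|m|$, so that $\Omega_m=1+1/|m|$ if $|m|\geq2$. Let $\Theta:[0,1]\to\PP$ be a continuous path with $\Omega(\Theta(0))\leq1$ and $\Omega(\Theta(1))\geq\Omega_m$. Then there is $s_m\in(0,1)$ such that $\Theta(s_m)$ carries a stationary mode $(m,\ell_m)$ and
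\begin{align*}
1<\Omega(\Theta(s_m))<\Omega_m.
\end{align*}
The constant $\Omega_m$ is optimal: for every $\Omega'\in(1,\Omega_m)$, some path from $\{\Omega=1\}$ to $\{\Omega=\Omega'\}$ carries no stationary mode of azimuthal number $m$.
\end{theorem}

We next consider arbitrary paths, which need not cross the threshold. Let $N_m(\Theta)$ be the number of pairs $(s,\ell)$ such that $\Theta(s)$ carries a stationary mode $(m,\ell)$. In~\eqref{eq:F} we attach to each $\pp\in\PP$ an explicit, continuous, compactly supported function $F_\pp$ on $[0,+\infty)$. We set
\begin{align*}
\mathsf{d}(\pp_0,\pp_1):=\int_0^{+\infty}|F_{\pp_0}-F_{\pp_1}|.
\end{align*}

\begin{theorem}\label{thm:count}
For every continuous path $\Theta$ in $\PP$ from $\pp_0$ to $\pp_1$,
\begin{align}\label{eq:count}
N_m(\Theta)\geq\big(\mathsf{d}(\pp_0,\pp_1)+o(1)\big)m^2\qquad\text{as }|m|\to+\infty,
\end{align}
where the $o(1)$ depends only on $\pp_0,\pp_1$. This is an asymptotic equality if $\Theta$ is injective and $ka$ is constant along $\Theta$. Moreover, $\mathsf{d}(\pp_0,\pp_1)>0$ unless $\pp_0=\pp_1$ or both points satisfy $\Omega\leq1$.
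\end{theorem}

\begin{corollary}\label{cor:dense}
A non-constant continuous path in $\PP$ carries a stationary mode if and only if it meets $\{\Omega>1\}$. In that case it carries modes for all large $|m|$. The set of parameters carrying a stationary mode has Lebesgue measure zero, and its closure in $\PP$ is $\{\Omega\geq1\}$.
\end{corollary}

These results come from a description of all stationary modes. For each $(m,\ell)$ we construct a continuous \emph{phase} $\Phi_{m\ell}:\PP\to\mathbb{R}$ such that a mode $(m,\ell)$ exists exactly where $\Phi_{m\ell}\in\mathbb{Z}$. The sets $\Gamma_{m\ell j}:=\{\Phi_{m\ell}=j\}$ are located by the normal frequencies $\ell+1+j$ of anti-de Sitter space in two different limits.

\begin{theorem}\label{thm:curves}
Let $j\geq0$ be an integer.
\begin{enumerate}
\item Fix $m\neq0$ and $\ell\geq\ell_m$. For every small value of $ka>0$, the set $\Gamma_{m\ell j}$ contains a point at which $|m|\Omega=\ell+1+j+o(1)$ as $ka\to0$.
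\item Fix $n\geq0$ and a compact interval $I\subset(0,1)$, and let $\ell=|m|+n$. For large $|m|$, the set $\Gamma_{m\ell j}$ contains the graph of a real-analytic function $I\ni ka\mapsto kr_+$. On this graph, $|m|\Omega=\ell+1+j+o(1)$ uniformly as $|m|\to+\infty$.
\end{enumerate}
\end{theorem}

\paragraph{Remarks on the theorems.}
\begin{enumerate}
\item In the setting of~\cite{Gra25}, Theorem~\ref{thm:main} gives $m_0=\max\big(2,(\Omega(\Theta(1))-1)^{-1}\big)$. It also gives the sign and the rate $0<a-kr_+^2=O(1/|m|)$ at $s_m$.
\item The accumulation at the threshold only concerns the lowest modes. By Corollary~\ref{cor:dense}, the full family accumulates at every black hole beyond the threshold.
\item We prove that the sets $\Gamma_{m\ell j}$ are graphs over $ka$ only for large $|m|$, locally uniformly in $\PP$ (Proposition~\ref{prop:trans}). Whether each of them is a single curve for small $|m|$ is left open. We do not discuss growing modes or the reconstruction of the metric.
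\end{enumerate}

\paragraph{Stationary modes and the Hawking-Reall bound.}
For scalar fields, stationary and growing modes beyond the bound were constructed by Dold~\cite{Dol17}, who adapted the variational method of Shlapentokh-Rothman~\cite{Shl14}. For linearised gravity, non-decaying solutions exist beyond the bound by~\cite{GHIW16}. Below the bound, stationary modes were excluded in~\cite{GH23} when $ak\leq1/20$ or $a\leq kr_+^2/4$, and in~\cite{Gra25} for large $|m|$. To treat every $m$ we need this exclusion without restriction, and we prove it in Proposition~\ref{prop:HR}.

In physics the sets $\Gamma_{m\ell j}$ are known as onset curves of superradiance, and black resonators are expected to branch off from them~\cite{DSW15}. The first few were computed numerically in~\cite{CDHLS14}, where the behaviour in part 1 of Theorem~\ref{thm:curves} was observed.

\paragraph{The complex equation \emph{vs} a real equation.}
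The radial Teukolsky equation has a complex potential, which rules out a direct use of Sturm theory. The solution found in~\cite{Gra25} is to shoot with the real quantity $\pr_{r^\star}|R|^2$ and to control it at high frequency. We keep that reformulation of the boundary conditions, but we change the unknown. At the frequency $m\omega_+$, two derivatives in the variable $1/(r-r_+)$ map the equation exactly to a real one.

This is a transformation of Chandrasekhar type~\cite{Cha75,DHR19}, in which the horizon plays the role that $r=0$ has on Schwarzschild. It is related to the parameter symmetries of Heun equations used in~\cite{Hat20,CT21,NL21}. The splitting of the conformal boundary conditions into two Robin conditions is due to Dias and Santos~\cite{DS13}. In our variable both conditions are real.

\paragraph{Overview of the proofs.}
\begin{enumerate}
\item In Section~\ref{sec:real} we derive the real equation. The boundary condition becomes a quadratic equation whose discriminant is the angular Teukolsky-Starobinsky constant.
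\item In Section~\ref{sec:ang} we show that this discriminant is positive. We also find the lowest angular eigenvalue in closed form on the curve $\Omega=\Omega_m$.
\item In Section~\ref{sec:phase} we define $\Phi_{m\ell}$ from a Pr\"ufer angle and prove that it is negative when $\Omega\leq1$.
\item In Section~\ref{sec:cross} an explicit comparison function shows that $\Phi_{m\ell_m}>0$ when $\Omega=\Omega_m$.
\item Section~\ref{sec:asympt} contains the asymptotics of the phase, and Section~\ref{sec:proofs} concludes.
\end{enumerate}

\paragraph{Notations.}
From now on $k=1$. We also take $m\geq1$, since complex conjugation and $\vartheta\mapsto\pi-\vartheta$ change the sign of $m$ in the separated equations. We write
\begin{align*}
\rho:=r_+,\quad\beta:=1+a^2,\quad b:=\beta+2\rho^2,\quad w:=m\Omega,\quad\mu:=\Xi m\omega_+=w-am,\quad\nu:=m-aw.
\end{align*}
Then $\mu\geq0$, $\nu>0$, $2M\rho=(\rho^2+a^2)(1+\rho^2)$, and
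\begin{align}\label{eq:munu}
a\nu=\mu\rho^2,\qquad\mu^2-\nu^2=\Xi(w^2-m^2),\qquad b\mu^2=\Xi(w^2-a^2m^2).
\end{align}
Finally, let
\begin{align*}
d_1:=\pr_r\Delta(\rho)=3\rho^3+\beta\rho-\frac{a^2}{\rho}=4\rho^3+2\beta\rho-2M,\qquad d_2:=\beta+6\rho^2.
\end{align*}
We have $\PP=\{(a,\rho):0\leq a<1,\ \rho>0,\ d_1>0\}$. As $d_1$ increases with $\rho$, this set is simply connected. A \emph{vertical segment} is a segment of $\PP$ on which $a$ is constant.

\section{The real radial problem}\label{sec:real}
\subsection{The separated equations}\label{sec:sep}
We use the form of the equations given in~\cite[(2.11)--(2.12)]{CDHLS14}, up to complex conjugation and $\vartheta\mapsto\pi-\vartheta$. For $a>0$, let
\begin{align*}
p:=a\cos\vartheta,\qquad\Pi:=(a^2-p^2)(1-p^2),\qquad L:=-\mu p^2-a\nu=-am(1-p^2)+w(a^2-p^2).
\end{align*}
The harmonics $S_{m\ell}$ solve
\begin{align}\label{eq:ang}
-(\Pi S')'+\mathcal{G}S=\lambda S,\qquad\mathcal{G}:=\frac{(L+\Pi')^2}{\Pi}+8\mu p-18p^2+2\beta,
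\end{align}
and are smooth multiples of $(a-p)^{(m+2)/2}(a+p)^{|m-2|/2}$. The operator is the Friedrichs extension from $C_c^\infty(-a,a)$. Its eigenvalues $\lambda_{m\ell}$ are simple, increase with $\ell$, and are analytic in $(a,w)$. They extend continuously to $a=0$, with value $(\ell-1)(\ell+2)$.

Let $K:=\mu(r^2-\rho^2)$ and $\lambda=\lambda_{m\ell}$. Both $R^{[\pm2]}$ are of the form $R=(r^2+a^2)^{1/2}v$ with
\begin{align}\label{eq:rad}
\pr_r(\Delta\pr_rv)+\Big(\frac{(K-i\pr_r\Delta)^2}{\Delta}+4i\pr_rK+\pr_r^2\Delta+6r^2-\lambda\Big)v=0.
\end{align}

\begin{lemma}[{\cite[Section 2]{Gra25}}]\label{lem:graf}
Let $R\neq0$ be the solution, unique up to a constant, for which $R/\Delta$ is smooth at $r=\rho$. A stationary mode $(m,\ell)$ exists if and only if $\pr_{r^\star}|R|^2=0$ at $r=+\infty$.
\end{lemma}

\subsection{The transformation}
Let $x:=1/(r-\rho)$, so that infinity is $x=0$ and the horizon is $x=+\infty$. Define
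\begin{align*}
P:=x^4\Delta=1+4\rho x+d_2x^2+d_1x^3,\qquad\kappa:=x^2K=\mu(1+2\rho x),\qquad W:=\lambda+\beta+\tfrac12P''-\frac{\kappa^2}{P}.
\end{align*}
We have
\begin{align}\label{eq:kappa}
\frac{\kappa^2}{P}=\frac{\mu^2}{1+(b+d_1x)g^2},\qquad g:=\frac{x}{1+2\rho x}.
\end{align}
Hence $W$ increases with $x$, starting from $W(0)=\lambda+\beta+d_2-\mu^2$. The real equation
\begin{align}\label{eq:SL}
(P\psi')'=W\psi
\end{align}
has a regular singular point at $x=+\infty$, with behaviours $x$ and $x^{-3}$. From now on, $\psi$ denotes its solution with $\psi\sim x^{-3}$. It is real and depends analytically on the parameters.

For the boundary condition we need the coefficients
\begin{gather*}
B:=\lambda+6\rho^2,\qquad C:=\lambda+2\beta+2\rho^2-2\mu^2,\qquad D:=2\rho\lambda+6M,\\
T:=BC-4\rho D+2\mu^2\lambda=\lambda^2+2\beta\lambda-12a^2-12\mu^2\rho^2,\qquad G:=T+8\rho D,
\end{gather*}
and the quadratic polynomial
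\begin{align*}
q(h):=4\rho B(h+\rho)^2+G(h+\rho)+CD.
\end{align*}
We count $h=\infty$ as a root of $q$ when $B=0$. Expanding, the discriminant of $q$ is
\begin{align}\label{eq:disc}
\BB:=G^2-16\rho BCD=(T+24\mu^2\rho^2)^2+16\mu^2(\rho^2\lambda+6a^2)(\lambda+6\rho^2).
\end{align}
This is the angular Teukolsky-Starobinsky constant (compare~\cite{DS13}). We prove that $\BB>0$ in Lemma~\ref{lem:disc}, whose proof does not use the next proposition.

\begin{proposition}\label{prop:real}
A stationary mode $(m,\ell)$ exists if and only if $-\psi'(0)/\psi(0)\in\mathbb{R}\cup\{\infty\}$ is a root of $q$.
\end{proposition}

\begin{proof}
Let $R$ be as in Lemma~\ref{lem:graf}. The function $K/\Delta$ is smooth at $r=\rho$ and integrable at infinity. By~\eqref{eq:rad}, the function $U:=\Delta v\exp(-i\int_r^{+\infty}K/\Delta)$ solves
\begin{align*}
\Delta\pr_r^2U-(2iK+\pr_r\Delta)\pr_rU+\big(3i\pr_rK+\tfrac12\pr_r^2\Delta-\lambda-\beta\big)U=0.
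\end{align*}
Therefore $y(x):=x^3U(\rho+1/x)$ solves
\begin{align}\label{eq:y}
Py''+(2i\kappa-P')y'+\big(\tfrac12P''-3i\kappa'-\lambda-\beta\big)y=0.
\end{align}
We differentiate twice and use $\kappa''=P''''=0$. With $Z:=y''$, this gives
\begin{align}
PZ'+2i\kappa Z-\big(\tfrac12P''+i\kappa'+\lambda+\beta\big)y'+3d_1y&=0,\label{eq:y1}\\
(PZ')'+2i\kappa Z'+\big(i\kappa'-\tfrac12P''-\lambda-\beta\big)Z&=0.\nonumber
\end{align}
The last equation says that $\Psi:=Z\exp(i\int_0^x\kappa/P)$ solves~\eqref{eq:SL}. By regularity at the horizon, $y/x$ is a smooth function of $1/x$. Thus $Z=O(x^{-3})$, and $\Psi$ is a complex multiple of $\psi$.

Near $x=0$ we have $|R|=|y|\,(1-3\rho x+O(x^2))$. The condition of Lemma~\ref{lem:graf} is therefore $\mathrm{Re}(\bar y\eta)=0$ at $x=0$, where $\eta:=y'-3\rho y$. Let $\Psi_1:=\Psi'-\rho\Psi$. At $x=0$, equations~\eqref{eq:y} and~\eqref{eq:y1} read
\begin{align*}
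\Psi=By+(4\rho-2i\mu)\eta,\qquad\Psi_1=(D-i\mu\lambda)y+C\eta.
\end{align*}
The determinant of this system is $\delta:=T+i\mu(8\rho\lambda+12M)$, and $|\delta|^2=\BB+144M^2\mu^2>0$. In particular $\Psi\neq0$, and we may normalise $R$ so that $\Psi=\psi$. Solving for $y$ and $\eta$, we obtain
\begin{align*}
-|\delta|^2\,\mathrm{Re}(\bar y\eta)=4\rho B\Psi_1^2-G\Psi\Psi_1+CD\Psi^2=\psi^2\,q(-\psi'/\psi).\tag*{\qedhere}
\end{align*}
\end{proof}

\begin{remark}
The ``only if'' part of Lemma~\ref{lem:graf} uses that $\Delta R$ cannot be both smooth and non-zero at the horizon. This can be checked here directly. Insert $y=x^3+c_2x^2+c_1x+\dots$ in~\eqref{eq:y}. The equations at orders $x^3$ and $x^2$ are compatible only if $\bar\delta=0$.
\end{remark}

\section{The angular eigenvalues}\label{sec:ang}
For $a>0$, the substitution $Y:=\Pi S\exp(\int_0^pL/\Pi)$ turns~\eqref{eq:ang} into
\begin{align*}
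\mathcal{A}Y:=-\Pi Y''+(2L+\Pi')Y'+6p(\mu-p)Y=\lambda Y.
\end{align*}
The eigenfunctions become smooth multiples of $(a-p)^{m+2}$ if $m\geq2$, and of $(a-p)^3(a+p)$ if $m=1$. We use Barta's inequality~\cite{Bar37}: for any smooth $Y>0$ on $(-a,a)$, all eigenvalues are at least $\inf\mathcal{A}Y/Y$.

\begin{lemma}\label{lem:barta}
\begin{enumerate}
\item Let $m\geq2$ and $\lambda_*:=(1-a)^2(m+2)(m-1)-12a$. If $w\leq m+1$, then $\lambda_{m\ell}\geq\lambda_*+6a(m+1-w)$. If $w=m+1$, then $\lambda_{mm}=\lambda_*$.
\item We have $\lambda_{1\ell}>0$ on $\PP$. If $m=1$ and $w=3$, then $\lambda_{12}=4-10a+4a^2$.
\item If $\Omega\leq1$, then $\lambda_{m\ell}+6a>\max\big(0,\mu^2-(1-a)^2\big)$ for all $m\geq1$ and all $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $a=0$ is clear. For $m\geq2$ and $Y=(a-p)^{m+2}(1-p)^{1-m}$, one computes
\begin{align*}
\frac{\mathcal{A}Y}{Y}=\lambda_*+(m+1-w)\Big(6a+2(m-1)(1-a)\frac{a+p}{1-p}\Big).
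\end{align*}
This gives the lower bound. When $w=m+1$, $Y$ is a positive eigenfunction, hence the first one.

For $m=1$ and $Y=(a-p)^3(a+p)/(1-p)$, one computes
\begin{align*}
\frac{\mathcal{A}Y}{Y}=-6aw+\frac{1+a}{1-p}\big(4(1-ap)+2(w-1)(a-p)\big).
\end{align*}
For $w=3$ this is the constant $4-10a+4a^2$. In general it is monotone in $p$, with values $4(1-a+a^2)-2aw$ at $p=-a$ and $4(1+a)^2-6aw$ at $p=a$. The first value is positive because $aw<1$. For the second, note that $d_1>0$ is equivalent to $2a\Omega<1+3\rho^2$. So $aw\leq a$ if $\rho^2\geq a$, and $aw<(1+3a)/2$ otherwise. Both bounds are smaller than $\frac23(1+a)^2$.

Finally, $\Omega\leq1$ gives $w\leq m$ and $\mu\leq(1-a)m$. The third claim follows from the first two, since $(m+2)(m-1)>m^2-1$ for $m\geq2$.
\end{proof}

\begin{lemma}\label{lem:disc}
For all $m\geq1$ and $\ell\geq\ell_m$, we have $\BB>0$ on $\PP$.
\end{lemma}

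\begin{proof}
By~\eqref{eq:disc}, $\BB>0$ if $m=1$ and $a>0$, since then $\lambda>0$ and $\mu>0$. If $a=0$, then $\BB=\lambda^2(\lambda+2)^2>0$. By connectedness, it remains to show that $\BB\neq0$ when $m\geq2$ and $a>0$.

The operator $\mathcal{A}$ preserves the polynomials of degree at most $3$. Its matrix in the basis $1,p,p^2,p^3$ is
\begin{align*}
\begin{pmatrix}0&-2a\nu&-2a^2&0\\6\mu&-2\beta&-4a\nu&-6a^2\\-6&4\mu&-2\beta&-6a\nu\\0&-2&2\mu&0\end{pmatrix}.
\end{align*}
Since $a\nu=\mu\rho^2$, the characteristic polynomial is the right-hand side of~\eqref{eq:disc}. So if $\BB=0$, some non-zero polynomial $Y_0$ of degree at most $3$ solves $\mathcal{A}Y_0=\lambda_{m\ell}Y_0$. The exponents at $p=-a$ are $0$ and $2-m\leq0$, so the solutions that are smooth there form a line. Thus $Y_0$ is a multiple of the eigenfunction. But the eigenfunction vanishes to order $m+2\geq4$ at $p=a$, a contradiction.
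\end{proof}

\begin{lemma}\label{lem:semi}
Let $\KK\subset\PP\cap\{a>0\}$ be compact and let $m\to+\infty$. The following estimates are uniform on $\KK$.
\begin{enumerate}
\item For all $\ell$, we have $\lambda_{m\ell}\geq\nu^2-O(1)$ and $\pr_\rho\lambda_{m\ell}\asymp m^2$.
\item If $n$ is fixed and $w-m=O(1)$, then $\lambda_{m,m+n}=\nu^2+(2n+1+o(1))\,\Xi m$.
\item For bounded $z$, the number of $\ell$ with $\lambda_{m\ell}\leq zm^2$ is $m\mathcal{J}(z)+o(m)$, where
\begin{align*}
\mathcal{J}(z):=\frac1\pi\int_{-a}^a\big(z\Pi-\hat\mu^2(p^2+\rho^2)^2\big)_+^{1/2}\frac{\dd p}{\Pi},\qquad\hat\mu:=\frac\mu m=\Omega-a.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
On $\KK$ we have $-L\asymp m$, $\Pi'=O(|p|)$ and $L^2/\Pi\geq\nu^2(1+p^2/a^2)$. Hence
\begin{align}\label{eq:Gsemi}
\mathcal{G}=\frac{L^2}{\Pi}\big(1+O(|p|/m)\big)+O(1)\geq\nu^2+c_0m^2p^2-O(1)
\end{align}
for some $c_0>0$. This proves the lower bound. At fixed $a$, we have $\pr_w\mathcal{G}=2(L+\Pi')/(1-p^2)+8p\asymp-m$ and $\pr_\rho w=-2\rho\mu/(\rho^2+a^2)\asymp-m$. First-order perturbation theory gives $\pr_\rho\lambda_{m\ell}\asymp m^2$.

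For the second claim, put $p=aX/\sqrt{\Xi m}$. Near $p=0$,
\begin{align*}
L^2/\Pi=\nu^2+(2a\mu\nu+\beta\nu^2)p^2/a^2+O(m^2p^4),\qquad 2a\mu\nu+\beta\nu^2=\Xi^2m^2+O(m).
\end{align*}
Subtract $\nu^2$ from the operator and divide by $\Xi m$. The coefficients then converge locally uniformly to those of $-\pr_X^2+X^2$. By~\eqref{eq:Gsemi}, the potentials are uniformly confining. The eigenvalues therefore converge to $2n+1$ by the min-max principle; this is the harmonic approximation of~\cite{Sim83}.

The third claim is the one-dimensional Weyl law, obtained by Dirichlet-Neumann bracketing. Indeed, $\mathcal{G}/m^2\to\hat\mu^2(p^2+\rho^2)^2/\Pi$ locally uniformly. By~\eqref{eq:Gsemi}, small neighbourhoods of $p=\pm a$ do not contribute.
\end{proof}

\section{The phase function}\label{sec:phase}
Write $(\psi,-P\psi')=\mathsf{r}(\sin\theta,\cos\theta)$, with $\mathsf{r}>0$ and $\theta(x)\to0^+$ as $x\to+\infty$. As $x$ decreases, $\theta$ crosses multiples of $\pi$ only upwards. Hence $\theta_0:=\theta(0)$ is positive, and $\psi$ has $\lfloor\theta_0/\pi\rfloor$ zeros.

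By Lemma~\ref{lem:disc}, $q$ has two distinct roots in $\mathbb{R}\cup\{\infty\}$. Since $\PP$ is simply connected, the angles whose cotangent is a root form continuous functions
\begin{align*}
\dots<\gamma_{-1}<\gamma_0<\gamma_1<\dots,\qquad\gamma_{j+2}=\gamma_j+\pi,
\end{align*}
on $\PP$. They are analytic for $a>0$. On the connected set $\{\Omega\leq1\}$ we have $B>0$ by Lemma~\ref{lem:barta}, so no $\gamma_j$ is a multiple of $\pi$ there. We fix the labels by requiring that, on this set,
\begin{align}\label{eq:std}
0<\gamma_0<\gamma_1<\pi.
\end{align}
By continuity, \eqref{eq:std} also holds at every point joined to $\{\Omega\leq1\}$ by a path on which $B>0$. At such a point, $h_0:=\cot\gamma_0$ is the larger root of $q$ and $h_1:=\cot\gamma_1$ is the smaller one.

We define the phase by
\begin{align*}
\Phi_{m\ell}:=j+\frac{\theta_0-\gamma_j}{\gamma_{j+1}-\gamma_j}\qquad\text{when }\gamma_j\leq\theta_0\leq\gamma_{j+1}.
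\end{align*}
It is continuous on $\PP$. By Proposition~\ref{prop:real}, \emph{a stationary mode $(m,\ell)$ exists if and only if $\Phi_{m\ell}\in\mathbb{Z}$}. Where~\eqref{eq:std} holds, we have $\Phi_{m\ell}>-1$ and $|\Phi_{m\ell}-2\theta_0/\pi|\leq2$.

\begin{lemma}\label{lem:ric}
If $W(x_0)>0$, then $0<\theta<\pi/2$ on $[x_0,+\infty)$ and $\cot\theta(x_0)\geq W(x_0)^{1/2}$.
\end{lemma}

\begin{proof}
On $[x_0,+\infty)$ we have $(P\psi\psi')'=P\psi'^2+W\psi^2>0$, and $P\psi\psi'\to0$ at infinity. So $\psi>0>\psi'$ there. The function $h=\cot\theta>0$ satisfies $h'=h^2/P-W\leq h^2-W(x_0)$. If $h(x_0)^2<W(x_0)$, then $h$ decreases on $[x_0,+\infty)$. This contradicts $h\sim3d_1x^2$.
\end{proof}

\begin{proposition}\label{prop:HR}
If $\Omega\leq1$, then $-1<\Phi_{m\ell}<0$ for all $m\geq1$ and $\ell\geq\ell_m$.
\end{proposition}

\begin{proof}
Let $e_0:=(1-a)^2$, $\tau:=\rho^2-a\geq0$, $B_0:=\lambda+6a$ and $n_0:=\mu^2-e_0$. By Lemma~\ref{lem:barta}, $B_0>\max(0,n_0)$. In these variables,
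\begin{align*}
B&=B_0+6\tau\geq B_0,\qquad C=B_0+2\tau-2n_0\geq-B_0,\\
0<D&=\rho(2B_0+3e_0)+3\tau^2/\rho\leq\rho(2B_0+3e_0+3\tau),\\
G&=B(B_0+2\tau+2e_0)+\rho^2(8B_0-12n_0)+12\tau^2\geq B_0(B_0+2\tau+2e_0-4\rho^2).
\end{align*}
For $\sigma:=h+\rho\geq2\rho$, it follows that
\begin{align*}
q(h)/B_0\geq4\rho\sigma(\sigma-\rho)+(B_0+2\tau+2e_0)\sigma-\rho(2B_0+3e_0+3\tau)>0.
\end{align*}
Thus $h_0<\rho$. On the other hand, $W(0)=B_0-n_0+6\tau+(1+a)^2>\rho^2$. Lemma~\ref{lem:ric} gives $\theta_0<\pi/2$ and $\cot\theta_0>h_0$. Hence $\gamma_{-1}<0<\theta_0<\gamma_0$.
\end{proof}

\begin{lemma}\label{lem:large}
If $\lambda_{m\ell}>\mu^2$, there is no stationary mode $(m,\ell)$. If moreover~\eqref{eq:std} holds, then $-1<\Phi_{m\ell}<0$.
\end{lemma}

\begin{proof}
Here $B\geq\lambda>0$, $C\geq-\lambda$, $D>0$ and $G\geq\lambda(\lambda+2\beta+4\rho^2)$. For $h\geq2\rho$ we obtain $q(h)\geq\lambda(48\rho^3+6\beta\rho-6M)$, which is positive because $d_1>0$. Since $W(0)>6\rho^2$, Lemma~\ref{lem:ric} gives $\theta_0<\pi/2$ and $\cot\theta_0>2\rho$.
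\end{proof}

\section{The phase on the curve $\Omega=\Omega_m$}\label{sec:cross}
The following proposition is the main step towards Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:cross}
For every $m\geq1$, we have $\Phi_{m\ell_m}>0$ at all points of $\PP$ where $w=\ell_m+1$.
\end{proposition}

\subsection{A comparison lemma}
\begin{lemma}\label{lem:comp}
Assume that $0<\gamma_0<\pi$. Let $\phi=\phi_0+\phi_1x+\phi_2x^2$ have non-negative coefficients, with $\phi_0<\cot\gamma_0$. If $\NN:=\phi^2-P(\phi'+W)\geq0$ on $[0,+\infty)$, then $\theta_0>\gamma_0$.
\end{lemma}

\begin{proof}
Suppose that $\theta_0\leq\gamma_0$. Then $\psi>0$ on $[0,+\infty)$, and $h:=-P\psi'/\psi$ satisfies $h(0)>\phi_0$. Let $\chi:=\exp(-\int_0^x\phi/P)\leq1$. We have
\begin{align*}
\big((h-\phi)\chi\psi\big)'=\NN\chi\psi/P\geq0.
\end{align*}
Since $(h-\phi)\chi\psi=O(x^{-1})$ at infinity, this forces $h(0)\leq\phi_0$, a contradiction.
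\end{proof}

We always choose $\phi_1:=\mu^2+\phi_0^2-\lambda-\beta-d_2$. Then $\NN=\sum_{i=1}^4\NN_ix^i$ where, with $E:=2\phi_2+3d_1$,
\begin{align}\label{eq:N}
\begin{aligned}
\NN_1&=2\phi_0\phi_1-4\rho\phi_0^2-E,&\NN_2&=\phi_1^2+2\phi_0\phi_2-b\mu^2-d_2\phi_0^2-4\rho E,\\
\NN_3&=2\phi_1\phi_2-d_1(\mu^2+\phi_0^2)-d_2E,\quad&\NN_4&=(\phi_2-3d_1)(\phi_2+d_1).
\end{aligned}
\end{align}

\subsection{Proof of Proposition~\ref{prop:cross}: the case $m\geq2$}
Let $c:=1+a$ and $u:=c/\nu$. On the curve $w=m+1$, Lemma~\ref{lem:barta} and~\eqref{eq:munu} give
\begin{align*}
\nu=m-a(m+1),\qquad\mu=\nu+c,\qquad\rho^2=\frac{a}{1+u},\qquad\lambda=\mu\nu-2c^2-3a.
\end{align*}
The quantity $u$ increases with $a$, starting from $1/m$. The condition $d_1>0$ reads $3(1+u)^{-2}+(a+a^{-1})(1+u)^{-1}>1$, and its left-hand side decreases with $a$. So the curve is connected, and is parametrised by an interval $0<a<a_m$.

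Put $A_0:=2\mu\nu-c^2$, $A_1:=\mu^2+c\mu+3a$ and $A_2:=\mu^3+c\mu^2+5a\mu+2ac$. Direct expansion gives
\begin{gather*}
\mu B=(\mu-2c)A_1,\qquad\mu C=-A_2,\qquad\mu^2\rho D=aA_0(\mu\nu-3a),\\
\mu^2G=(\mu\nu-3a)(\mu-2c)A_2-4aA_0A_1.
\end{gather*}
Hence $q$ factorises. With $\sigma=h+\rho$,
\begin{align*}
\rho\mu^3q(h)=\big(\mu(\mu-2c)\rho\sigma-aA_0\big)\big(4\mu A_1\rho\sigma+(\mu\nu-3a)A_2\big).
\end{align*}
For small $a$, Lemma~\ref{lem:barta} gives $\lambda>0$ whenever $w\leq m+1$, so~\eqref{eq:std} holds. As $a\to0$, the root of the first factor tends to $0$ and that of the second tends to $-\infty$. The first root is therefore $\cot\gamma_0$ for small $a$. The two roots never meet, so this remains true along the whole curve:
\begin{align*}
\cot\gamma_0=\rho\,\frac{1+3u-u^2}{1-u}.
\end{align*}
The only pole is at $u=1$, where $\gamma_0$ decreases through $0$. Thus $\gamma_0\leq0<\theta_0$ if $u\geq1$, as claimed.

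If $u<1$, then $0<\gamma_0<\pi$ and $\cot\gamma_0>\rho(1+4u)$. We apply Lemma~\ref{lem:comp} with
\begin{align*}
\phi_0=\rho(1+4u),\qquad\phi_1=c^2(1+u^{-1})+\rho^2(2+15u+16u^2),\qquad\phi_2=\rho c^2(3+u^{-1}).
\end{align*}
This $\phi_1$ is the value chosen above. We record that
\begin{align*}
\mu=c(1+u^{-1}),\quad b=c^2-2u\rho^2,\quad d_2=c^2+\rho^2(4-2u),\quad d_1=\rho\big(3\rho^2+\beta-a(1+u)\big)\leq\rho c^2.
\end{align*}
In particular $\phi_2\geq3d_1$, so $\NN_4\geq0$. In the other coefficients of~\eqref{eq:N} we replace $d_1$ by its upper bound, and obtain
\begin{align*}
\NN_1/\rho&\geq c^2(1+8u)+2\rho^2(1+4u)(7u+16u^2),\\
\NN_2/\rho^2&\geq c^2(15+80u+16u^2)+\rho^2\big((2+15u+16u^2)^2-(4-2u)(1+4u)^2\big),\\
\NN_3/(\rho c^2)&\geq c^2(u^{-2}+4u^{-1}-4)+\rho^2(9+132u+80u^2-4u^{-1}).
\end{align*}
The first two lines are positive. Since $4\rho^2\leq4a\leq c^2$, the third is at least $c^2(u^{-2}+3u^{-1}-4)>0$. This proves the proposition for $m\geq2$.

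\subsection{Proof of Proposition~\ref{prop:cross}: the case $m=1$}
Now $w=3$, $\mu=3-a$, $\nu=1-3a>0$ and $0<\lambda=4-10a+4a^2\leq4$. Since $\lambda_{12}>0$ on $\PP$, \eqref{eq:std} holds. From $\rho^2=a(1-3a)/(3-a)$ we get
\begin{align*}
\rho^2\leq\min\Big(\frac a3,\frac1{32}\Big),\qquad d_1\leq\rho,\qquad d_2\leq\frac43,\qquad b\mu^2\leq9.
\end{align*}
Moreover, $T\leq6\lambda$, $D\geq\rho(2\lambda+3)$ and $-C=12-2a-4a^2-2\rho^2>\frac{21}2$. Hence
\begin{align*}
\frac{q(3\rho)}\rho=64\rho^2B+4T+(32\rho^2+C)\frac D\rho\leq26\lambda+\frac38-\frac{19}2(2\lambda+3)<0,
\end{align*}
so that $\cot\gamma_0>3\rho$. Take $\phi_0=3\rho$ and $\phi_2=5\rho$. Then $\phi_1=3+4a-5a^2+3\rho^2\geq3+10\rho^2$ and $E\leq13\rho$. From~\eqref{eq:N} we find $\NN_1\geq5\rho$, $\NN_2\geq26\rho^2$, $\NN_3\geq3\rho$ and $\NN_4\geq0$. Lemma~\ref{lem:comp} concludes the proof.\qed

\section{Asymptotics of the phase}\label{sec:asympt}
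Let $\KK\subset\PP\cap\{a>0\}$ be compact. We may enlarge $\KK$ so that it contains the vertical segments joining its points to $\{\Omega\leq1\}$. By Lemma~\ref{lem:semi}, for large $m$ we have $\lambda_{m\ell}\gtrsim m^2$ on $\KK$ for all $\ell$. Hence~\eqref{eq:std} holds on $\KK$.

If $z:=\lambda/m^2$ is bounded, then $B=m^2z+O(1)$, $G=m^4z^2+O(m^2)$ and $CD=O(m^4)$. By the implicit function theorem, $h_0$ and $h_1/m^2$ are smooth functions of $(a,\rho,z,m^{-2})$ near $m^{-2}=0$, and
\begin{align}\label{eq:roots}
h_0=O(1),\qquad h_1=-\frac{z}{4\rho}m^2+O(1).
\end{align}

\subsection{The anti-de Sitter frequencies}
\begin{proposition}\label{prop:limits}
Consider a sequence of parameters and numbers $(m,\ell)$ with $w\geq m$ and $w-\ell-1\to\varsigma\in\mathbb{R}$. Assume that one of the following holds:
\begin{itemize}
\item[(A)] $m$ and $\ell$ are fixed, and $a\to0$;
\item[(B)] $m\to+\infty$, $\ell-m=n$ is fixed, and $a$ converges in $(0,1)$.
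\end{itemize}
Let $j\geq0$ be an integer. Then eventually $\Phi_{m\ell}>j$ if $\varsigma>j$, and $-1<\Phi_{m\ell}<j$ if $\varsigma<j$.
\end{proposition}

\begin{proof}
In case (A), $\rho^2=a\nu/\mu\asymp a$. Hence $\rho,d_1,M\to0$ and $\lambda\to(\ell-1)(\ell+2)$, uniformly for bounded $w\geq m$. So~\eqref{eq:std} holds. Since $G\to\lambda(\lambda+2)>0$, $\rho B\to0^+$ and $CD\to0$, we get $h_0\to0$ and $h_1\to-\infty$. Thus $\gamma_j\to(j+1)\pi/2$. The coefficients of~\eqref{eq:SL} converge locally uniformly to those of
\begin{align}\label{eq:limA}
\big((1+x^2)\psi'\big)'=\Big(\ell(\ell+1)-\frac{(\ell+1+\varsigma)^2}{1+x^2}\Big)\psi.
\end{align}

In case (B), we use the variable $X=\sqrt{\Xi m}\,x$. This divides the cotangents of $\theta$ and $\gamma_j$ by $\sqrt{\Xi m}$, and does not change the order of these angles. By~\eqref{eq:roots}, the new angles satisfy $\gamma_j\to(j+1)\pi/2$. By~\eqref{eq:munu} and Lemma~\ref{lem:semi}, we have $b\mu^2\sim\Xi^2m^2$ and $(\lambda-\mu^2)/(\Xi m)\to-2\varsigma-1$. By~\eqref{eq:kappa}, the limiting equation is
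\begin{align}\label{eq:limB}
\pr_X^2\psi=(X^2-2\varsigma-1)\psi.
\end{align}

We claim that in both cases $\theta_0$ converges to the angle $\theta_\infty(\varsigma)$ of the bounded solution of the limiting equation. Since $W$ is increasing, there is a fixed point beyond which the (rescaled) potentials are all at least $1$. By Lemma~\ref{lem:ric}, $\psi$ is positive and decreasing beyond that point. Normalise the Cauchy data there. Any subsequential limit is then a non-zero, bounded solution of the limiting equation. Such a solution is unique up to a constant, because the solution with data $(0,1)$ at that point is unbounded. This proves the claim.

By Sturm comparison, $\theta_\infty$ is strictly increasing in $\varsigma$. For $\varsigma=j$, the bounded solutions of~\eqref{eq:limA} and~\eqref{eq:limB} are the Gegenbauer and Hermite functions
\begin{align*}
(1+x^2)^{-(\ell+1)/2}\,C_j^{(\ell+1)}\big(x/\sqrt{1+x^2}\big)\qquad\text{and}\qquad e^{-X^2/2}H_j(X).
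\end{align*}
They have parity $(-1)^j$ and $j$ real zeros. Hence $\theta_\infty(j)=(j+1)\pi/2$, and the proposition follows.
\end{proof}

\subsection{Transversality}
\begin{proposition}\label{prop:trans}
Let $\KK\subset\PP\cap\{a>0\}$ be compact. For $m$ large depending on $\KK$, and for all $\ell$ and $j$, we have $\pr_\rho(\theta_0-\gamma_j)<0$ on $\Gamma_{m\ell j}\cap\KK$. In particular, a vertical segment of $\KK$ meets $\Gamma_{m\ell j}$ at most once.
\end{proposition}

\begin{proof}
A dot denotes $\pr_\rho$ at fixed $a$ and $x$. Let $i\in\{0,1\}$ have the parity of $j$. By~\eqref{eq:SL}, the derivative in $x$ of $\psi\,\pr_\rho(P\psi')-\dot\psi P\psi'=\mathsf{r}^2\dot\theta$ is $\dot P\psi'^2+\dot W\psi^2$. Hence, on $\Gamma_{m\ell j}$,
\begin{align}\label{eq:HF}
\mathsf{r}(0)^2(\dot\theta_0-\dot\gamma_j)=-\int_0^{+\infty}\big(\dot P\psi'^2+\dot W\psi^2\big)\dd x+\dot h_i\,\psi(0)^2.
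\end{align}
The coefficients of $P$ are non-decreasing in $\rho$.

We claim that $\kappa^2/P$ is non-increasing in $\rho$. First, $d_1>0$ means $a^2<3\rho^4+\beta\rho^2$, which together with $a<1$ implies $a^2<3\rho^2$. In~\eqref{eq:kappa} we have $\mu=\Xi ma/(\rho^2+a^2)$, $\dot g=-2g^2$ and $2\rho g<1$. Therefore
\begin{align*}
\mu^2\pr_\rho\Big(\frac{P}{\kappa^2}\Big)\geq\frac{2g^2}{\rho(\rho^2+a^2)}\big(\beta\rho^2+12\rho^4-\beta a^2\big)+xg^2\Big(\frac{4\rho d_1}{\rho^2+a^2}+\dot d_1-\frac{2d_1}{\rho}\Big).
\end{align*}
The first bracket is positive because $\beta a^2=a^2+a^4<\beta\rho^2+12\rho^4$. The second is at least $\dot d_1-d_1/\rho=6\rho^2+2a^2/\rho^2$. This proves the claim.

It follows that $\dot W\geq\dot\lambda$. By Lemma~\ref{lem:semi}, the integral in~\eqref{eq:HF} is $\gtrsim m^2\|\psi\|_{L^2}^2$.

It remains to bound the boundary term. By Lemma~\ref{lem:large}, $\lambda\leq\mu^2$ on $\Gamma_{m\ell j}$, so $z$ is bounded. Also $\dot z=O(1)$. Hence $\dot h_0=O(1)$ and $\dot h_1=O(m^2)$. On $[0,1/m]$ we have $W=O(m^2)$, and rescaling~\eqref{eq:SL} to the unit interval gives
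\begin{align*}
\psi(0)^2+m^{-2}\psi'(0)^2\lesssim m\|\psi\|_{L^2}^2.
\end{align*}
For $i=1$ we also use $\psi(0)=-\psi'(0)/h_1$ and~\eqref{eq:roots}. In both cases $|\dot h_i|\psi(0)^2\lesssim m\|\psi\|_{L^2}^2$. So~\eqref{eq:HF} is negative for large $m$.
\end{proof}

\subsection{The Weyl law}
For $\Omega\leq1$ we set $F_\pp:=0$. For $\Omega>1$, the function $\mathcal{J}$ of Lemma~\ref{lem:semi} is an increasing homeomorphism from $[(1-a\Omega)^2,+\infty)$ onto $[0,+\infty)$. We then define
\begin{align}\label{eq:F}
F_\pp:=\mathcal{I}\circ\mathcal{J}^{-1},\qquad\mathcal{I}(z):=\frac2\pi\int_\rho^{+\infty}\big(\hat\mu^2(r^2-\rho^2)^2-z\Delta\big)_+^{1/2}\frac{\dd r}{\Delta}.
\end{align}
By~\eqref{eq:kappa}, $\mathcal{I}(z)>0$ if and only if $z<\hat\mu^2$.

\begin{proposition}\label{prop:weyl}
Fix $\pp\in\PP$. As $m\to+\infty$, we have $\Phi_{m\ell}(\pp)=mF_\pp\big((\ell-m)/m\big)+o(m)$, uniformly in $\ell$. There is a constant $C_\pp$ such that $-1<\Phi_{m\ell}(\pp)<0$ for large $m$ and all $\ell\geq C_\pp m$.
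\end{proposition}

\begin{proof}
For $\Omega\leq1$ this is Proposition~\ref{prop:HR}, so let $\Omega>1$. By Lemma~\ref{lem:semi},
\begin{align*}
z=\lambda_{m\ell}/m^2=\mathcal{J}^{-1}\big((\ell-m)/m\big)+o(1),
\end{align*}
uniformly for bounded $\ell/m$. With Lemma~\ref{lem:large}, this gives the second claim.

Since $z$ is bounded away from $0$, Lemma~\ref{lem:ric} confines the zeros of $\psi$ to a fixed compact interval. There $W=m^2z-\kappa^2/P+O(1)$. By Sturm comparison on a fine subdivision of that interval, the number of zeros is
\begin{align*}
\frac1\pi\int_0^{+\infty}(\kappa^2-m^2zP)_+^{1/2}\frac{\dd x}{P}+o(m)=\frac m2\mathcal{I}(z)+o(m).
\end{align*}
Finally, $\Phi_{m\ell}$ is twice this number, up to a bounded error.
\end{proof}

\begin{lemma}\label{lem:inverse}
If $\Omega>1$, then $F_\pp$ is positive exactly on $[0,\Omega-1)$, and it determines $\pp$.
\end{lemma}

\begin{proof}
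We have $\Pi-(p^2+\rho^2)^2=A-bp^2$ with $A:=a^2-\rho^4>0$. For $\xi\in\{a,1\}$, we have $b\xi^2-A=(\xi^2+\rho^2)^2$, and so
\begin{align*}
\frac1\pi\int\frac{(A-bp^2)_+^{1/2}}{\xi^2-p^2}\,\dd p=\sqrt b-\frac{\xi^2+\rho^2}{\xi}.
\end{align*}
Partial fractions give $\mathcal{J}(\hat\mu^2)=\Omega-1$. This proves the first claim, and shows that $F_\pp$ determines $\Omega$.

The turning points in $\mathcal{J}$ are simple, so $\mathcal{J}$ is smooth near $\hat\mu^2$. Differentiating under the integral gives $\mathcal{J}'(\hat\mu^2)=1/(2\hat\mu\sqrt b)$. With $\zeta=1/r$, we have $\zeta^4\Delta=1+O(\zeta^2)$ and
\begin{align*}
\mathcal{I}(\hat\mu^2-\epsilon)=\frac2\pi\int_0^{1/\rho}\frac{(\epsilon-f^2)_+^{1/2}}{(\zeta^4\Delta)^{1/2}}\,\dd\zeta,\qquad f^2:=\hat\mu^2-\frac{\hat\mu^2(r^2-\rho^2)^2}{\Delta}=\hat\mu^2\big(b\zeta^2-2M\zeta^3+O(\zeta^4)\big).
\end{align*}
Taking $f$ as the variable of integration, we find
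\begin{align*}
\mathcal{I}(\hat\mu^2-\epsilon)=\frac{\epsilon}{2\hat\mu\sqrt b}+\frac{4M}{3\pi\hat\mu^2b^2}\epsilon^{3/2}+O(\epsilon^2).
\end{align*}
Consequently, as $\epsilon\to0^+$,
\begin{align*}
F_\pp(\Omega-1-\epsilon)=\epsilon+\frac{8\sqrt2}{3\pi}\,\mathfrak{m}\,\epsilon^{3/2}+O(\epsilon^2),\qquad\mathfrak{m}:=M\hat\mu^{-1/2}b^{-5/4}.
\end{align*}
So $F_\pp$ also determines $\mathfrak{m}$. Using $\rho^2=a(1-a\Omega)/(\Omega-a)$ and~\eqref{eq:munu}, we get
\begin{align*}
16\,\mathfrak{m}^4=\frac{\Omega^4a^2\,\Xi^3}{(1-a\Omega)^2(\Omega-a)^3(\Omega+a)^5}.
\end{align*}
Fix $\Omega>1$. For $0<a<1/\Omega$, the logarithmic derivative in $a$ of the right-hand side is
\begin{align*}
\frac{2}{a(1-a\Omega)}-\frac{6a}{\Xi}+\frac3{\Omega-a}-\frac5{\Omega+a}>\frac{2}{a(1-a)}-\frac{6a}\Xi+\frac{3a}\Xi-\frac5{1+a}=\frac{2-3a+2a^2}{a\,\Xi}>0.
\end{align*}
Hence $(\Omega,\mathfrak{m})$ determines $a$, and then $\rho$.
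\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\subsection{The sharp threshold: proof of Theorem~\ref{thm:main}}
Let $s'$ be the first time at which $\Omega(\Theta(s'))=\Omega_m$. By Propositions~\ref{prop:HR} and~\ref{prop:cross},
\begin{align*}
\Phi_{m\ell_m}(\Theta(0))<0<\Phi_{m\ell_m}(\Theta(s')).
\end{align*}
So the phase vanishes at some $s_m\in(0,s')$, and $\Theta(s_m)$ carries a stationary mode $(m,\ell_m)$. There $\Omega<\Omega_m$ by the choice of $s'$, and $\Omega>1$ by Proposition~\ref{prop:HR}.

For optimality, let $\Omega'\in(1,\Omega_m)$ and consider the vertical segment $\{1\leq\Omega\leq\Omega'\}$ for small $a>0$. Choose $\ell'$ with $(\ell'-1)(\ell'+2)>(\ell_m+1)^2$. For small $a$ and all $\ell\geq\ell'$, we have $\lambda_{m\ell}\geq\lambda_{m\ell'}>\mu^2$ on the segment. Lemma~\ref{lem:large} excludes these modes. For each of the finitely many other $\ell$, we have $w-\ell-1\leq m(\Omega'-\Omega_m)<0$ on the segment. Case (A) of Proposition~\ref{prop:limits} and compactness give $-1<\Phi_{m\ell}<0$ there, once $a$ is small.\qed

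\subsection{Counting: proofs of Theorem~\ref{thm:count} and Corollary~\ref{cor:dense}}
Let $n_m$ be the number of pairs $(\ell,j)$ such that the integer $j$ lies between $\Phi_{m\ell}(\pp_0)$ and $\Phi_{m\ell}(\pp_1)$, endpoints included. By Proposition~\ref{prop:weyl}, only $O(m)$ values of $\ell$ contribute. A Riemann sum then gives $n_m=(\mathsf{d}(\pp_0,\pp_1)+o(1))m^2$.

By the intermediate value theorem, $\Theta$ meets $\Gamma_{m\ell j}$ for each such pair. For fixed $\ell$ these sets are disjoint, so $N_m(\Theta)\geq n_m$. This is~\eqref{eq:count}.

Suppose that $\Theta$ is injective and vertical. If $a=0$, both sides vanish. If $a>0$ and $m$ is large, Proposition~\ref{prop:trans} shows that each $\Gamma_{m\ell j}$ is met at most once, and transversally. It is thus met only if $(\ell,j)$ is one of the pairs above, and $N_m(\Theta)=n_m$. The positivity of $\mathsf{d}$ follows from Lemma~\ref{lem:inverse}. This proves Theorem~\ref{thm:count}.

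A path contained in $\{\Omega\leq1\}$ carries no mode, by Proposition~\ref{prop:HR}. A non-constant path which meets $\{\Omega>1\}$ has a subpath whose endpoints satisfy $\mathsf{d}>0$, so it carries modes for all large $|m|$. Applying this to arbitrarily short paths gives density in $\{\Omega>1\}$.

Finally, each $\Gamma_{m\ell j}$ is the zero set of $\theta_0-\gamma_j$. This function is analytic on the connected open set $\PP\cap\{a>0\}$, and it does not vanish where $\Omega\leq1$. The countable union of the sets $\Gamma_{m\ell j}$ therefore has measure zero.\qed

\subsection{Location of the curves: proof of Theorem~\ref{thm:curves}}
Let $0<\epsilon<1$. Apply Proposition~\ref{prop:limits} with $\varsigma=j\pm\epsilon$. It shows that $\Phi_{m\ell}-j$ changes sign on the vertical segment $\{|w-\ell-1-j|\leq\epsilon\}$ in two situations. The first is when $m,\ell$ are fixed and $a$ is small. The second is when $\ell=m+n$ and $m$ is large, uniformly for $a\in I$ by compactness.

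This gives the required points of $\Gamma_{m\ell j}$ in both cases. In the second case, Proposition~\ref{prop:trans} shows that the point is unique on the segment. By the implicit function theorem, it depends analytically on $a$.\qed

\end{document}
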